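\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bphi}{{\bm\phi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\imp}{\operatorname{imprope}}
\newcommand{\pdeg}{\operatorname{pdeg}}

\title{Total positivity of tree polynomials\\ with label-dependent weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sokal proved two total-positivity theorems for rooted labeled trees weighted by improper edges and proper children. We extend both theorems to the situation in which every vertex label has its own weights. The Hankel matrix is then replaced by a matrix that enumerates trees on the intervals $\{-m,\ldots,n\}$. One specialization is a $q$-analogue of both theorems. For the triangular matrix, this $q$-analogue has a converse: it is coefficientwise totally positive if and only if the weight sequence is Toeplitz-totally positive. The converse is false at $q=1$. We also prove total positivity of all orders, jointly in all seven variables, for a parameter-shifted form of the Hankel matrix of the Graham--Knuth--Patashnik polynomials. Sokal's conjecture for the unshifted matrix is not settled here. The proofs use sequences of production matrices.
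\end{abstract}

\noindent{\bf MSC 2020:} 05A15 (Primary); 05A20, 05A30, 05C05, 15B48 (Secondary).

\tableofcontents

\section{Introduction and statement of results}

There are $\binom nk n^{n-k}$ rooted trees on the vertex set $\{0,\ldots,n\}$ in which the vertex~$0$ has $k$ children. Chen and Sokal \cite{CS}, continuing work of Sokal on forests \cite{Sok}, studied the total positivity of these numbers and of some polynomials that refine them. We begin by recalling their main theorem.

A matrix with entries in a partially ordered commutative ring is \textbf{\textit{totally positive of order $\bm r$}} (TP$_r$) if its minors of size at most $r$ are nonnegative. Throughout, $1\le r\le\infty$. Rings of polynomials or Laurent polynomials carry the coefficientwise order. A sequence $(a_n)_{n\ge0}$ is \textbf{\textit{Hankel-TP$_{\bm r}$}} or \textbf{\textit{Toeplitz-TP$_{\bm r}$}} if the matrix $(a_{n+m})$ or $(a_{n-m})$, respectively, is TP$_r$. Here $a_n=0$ for $n<0$.

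Consider a rooted tree whose vertices are integers. Let $\nu(v)$ be the smallest descendant of the vertex $v$, counting $v$ as its own descendant. For an edge $e$ with parent $u$ and child $v$, put
\begin{equation}
 \mu(e)=\min\bigl(u,\nu(v)\bigr).
\end{equation}
The edge is \textbf{\textit{proper}} if $\mu(e)=u$, and \textbf{\textit{improper}} otherwise. We write $\imp(T)$ for the number of improper edges of $T$, and $\pdeg_T(u)$ for the number of proper edges with parent $u$. Given a sequence $\bphi=(\phi_m)_{m\ge0}$, set $\widehat\phi_m=m!\,\phi_m$ and give a tree $T$ on $\{0,\ldots,n\}$ the weight
\begin{equation}
 w_0(T)=y^{\imp(T)}\prod_{i=1}^n\widehat\phi_{\pdeg_T(i)} .
\end{equation}
Let $t_{n,k}(y,\bphi)$ be the total weight of the trees in which $0$ has $k$ children. The main theorem of \cite{CS} says that if $\bphi$ is Toeplitz-TP$_r$, then the matrix $(t_{n,k}(y,\bphi))$ is TP$_r$ and its row-generating polynomials are Hankel-TP$_r$.

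Three questions remain. Does this theorem have a $q$-analogue? Is its hypothesis necessary? And what can be said about the Graham--Knuth--Patashnik recurrence, of which the Ramanujan polynomials of \cite{Sok} are one instance?

For the first question, Gilmore \cite{Gil} proved the total positivity of matrices built from the product $\binom nk_q[n]_q^{\,n-k}$, and proposed conjectures on the Hankel side. We shall use a different $q$-analogue, which accommodates arbitrary weights $\bphi$. Put
\begin{equation}
 \sigma(T)=\sum_{e}\mu(e),\qquad
 \tau(T)=\sum_{v\text{ a child of }0}\nu(v),
\end{equation}
and define, summing over rooted trees on $\{0,\ldots,n\}$,
\begin{align}
 t_{n,k}(y,\bphi,q)&=\sum_{\deg_T(0)=k}q^{\sigma(T)}\,w_0(T),\\
 T_n(x,y,\bphi,q)&=\sum_{T}q^{\sigma(T)+\tau(T)}\,x^{\deg_T(0)}\,w_0(T).
\end{align}
Here $\deg_T(0)$ is the number of children of $0$. At $q=1$ these are the polynomials of \cite{CS} and their row-generating polynomials. For $y=1$ and $\widehat\phi_m=1$, the first few $t_{n,k}$ are
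\begin{center}
\begin{tabular}{c|llll}
$n\backslash k$&0&1&2&3\\\hline
0&$1$\\
1&$1$&$1$\\
2&$2+2q$&$2+2q$&$1$\\
3&$6+8q+9q^2+4q^3$&$6+8q+9q^2+4q^3$&$3+4q+2q^2$&$1$
\end{tabular}
\end{center}

\begin{theorem}\label{thm.q}
Let $\bphi$ be a Toeplitz-TP$_r$ sequence in a partially ordered commutative ring $R$.
\begin{itemize}
\item[(a)] The matrix $\bigl(t_{n,k}(y,\bphi,q)\bigr)_{n,k\ge0}$ is TP$_r$ in $R[y,q]$.
\item[(b)] The sequence $\bigl(q^{-n(n-1)/2}\,T_n(x,y,\bphi,q)\bigr)_{n\ge0}$ is Hankel-TP$_r$ in $R[x,y,q,q^{-1}]$.
\end{itemize}
\end{theorem}

The power of $q$ in (b) cannot be omitted. For instance, when $\widehat\phi_m=z^m$ we have $T_0=1$, $T_1=qx+y$ and
\[
 T_2=q^3x^2+(q+q^2)xy+2y^2+q(y+z)(qx+y).
\]
So $T_0T_2-T_1^2$ contains the term $-q^2x^2$, whereas
\[
 q^{-1}T_0T_2-T_1^2=xy+2q^{-1}y^2+z(qx+y).
\]

For the triangular matrix, the $q$-analogue gives an exact answer to the second question.

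\begin{theorem}\label{thm.converse}
Let $R$ be a partially ordered commutative ring that contains $\Q$ and in which the positive rationals are nonnegative. Let $\bphi$ be a sequence in $R$ with $\phi_0=1$. Then $\bigl(t_{n,k}(y,\bphi,q)\bigr)$ is TP$_r$ in $R[y,q]$ if and only if $\bphi$ is Toeplitz-TP$_r$.
\end{theorem}

The variable $q$ is essential here, as the next result shows.

\begin{proposition}\label{prop.exponent}
Let $R$ be as in Theorem~\ref{thm.converse}, and let $\Phi_0(s)$ be the generating function of a Toeplitz-TP$_r$ sequence in $R$. Define $\bphi$ by
\[
 \sum_{m\ge0}\phi_ms^m=\Phi_0(s)\,(1+bs)^{1+c/b},
\]
where $b,c$ are indeterminates. Then $\bigl(t_{n,k}(y,\bphi,1)\bigr)$ is TP$_r$ in $R[y,b,c]$.
\end{proposition}

For example, the series $(1+s)^{3/2}$ yields a totally positive matrix at $q=1$, although $\phi_3=-1/16$.

\bigskip

Theorem~\ref{thm.q} is a special case of a result in which the weights attached to different labels are unrelated. For each $i\in\Z$, take indeterminates $x_i,y_i$ and a sequence $\bphi^{(i)}$. Give a rooted tree $T$ on the integer interval $[a,b]$ the weight
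\begin{equation}\label{def.w}
 w(T)=\prod_{e\text{ improper}}y_{\mu(e)}\;
      \prod_{i=a+1}^{b}\widehat\phi^{\,(i)}_{\pdeg_T(i)} .
\end{equation}
Now mark exactly $k$ of the children of the smallest vertex $a$, and give each unmarked child $v$ an additional weight $x_{\nu(v)}$. Let $t_k[a,b]$ be the total weight of all such marked trees, and put $T[a,b]=t_0[a,b]$. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $R$ be a partially ordered commutative ring, and suppose that each $\bphi^{(i)}$ is a Toeplitz-TP$_r$ sequence in $R$. Then, coefficientwise in all the $x_i$ and $y_i$:
\begin{itemize}
\item[(a)] the lower-triangular matrix $\bigl(t_k[0,n]\bigr)_{n,k\ge0}$ is TP$_r$;
\item[(b)] the matrix $\bigl(T[-m,n]\bigr)_{n,m\ge0}$ is TP$_r$.
\end{itemize}
\end{theorem}

When the weights do not depend on $i$, the polynomial $T[-m,n]$ depends only on $n+m$, and we recover the main theorem of \cite{CS}. Thus the Hankel-total positivity found there is the translation-invariant case of a property of intervals of labels.

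\bigskip

We turn to the third question. Let $P_n(x;\gamma,\gamma')=\sum_kU(n,k)\,x^k$, where $U(0,k)=\delta_{k0}$ and
\begin{equation}\label{eq.GKP}
 U(n,k)=(\alpha n+\beta k+\gamma)\,U(n-1,k)+(\alpha'n+\beta'k+\gamma')\,U(n-1,k-1).
\end{equation}
Sokal has conjectured that these polynomials are Hankel-totally positive jointly in $x$ and the six parameters; see \cite{SS}. Salas \cite{Sal} recently proved this for minors of size~$2$. Zhu's cumulant lifting theorem \cite{Zhu26} treats minors of all sizes for many related families, but it is coefficientwise only in the component weights. We prove a statement for all sizes and all seven variables, at the price of letting $\gamma$ and $\gamma'$ vary with the column.

\begin{theorem}\label{thm.GKP}
For every integer $M\ge0$, the matrix
\[
 \Bigl(P_{n+m}\bigl(x;\,\gamma+(M-m)\alpha,\ \gamma'+(M-m)\alpha'\bigr)\Bigr)_{n\ge0,\ 0\le m\le M}
\]
is coefficientwise totally positive in $x,\alpha,\beta,\gamma,\alpha',\beta',\gamma'$.
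\end{theorem}

These results fall short of the principal conjectures in the subject. Theorem~\ref{thm.GKP} gives Sokal's conjecture only when $\alpha=\alpha'=0$, a case already known \cite{SS}, and we have not been able to remove the shift. Nor do we settle Gilmore's conjectures, or the conjecture of \cite{CDDGS} on generalized Eulerian triangles.

Our method is to let the production matrix change from one step to the next. Networks whose weights depend on the row index go back to Brenti \cite{Bre}; see also \cite{CDDGS,CFR}. Section~\ref{sec.prelim} gives the one-sided and two-sided forms that we need. In Section~\ref{sec.bij} we show bijectively that each vertex label contributes exactly one production matrix. Section~\ref{sec.proofs} completes the proofs.

\section{Preliminaries}\label{sec.prelim}

\subsection{Some totally positive matrices}

Matrices are indexed by the nonnegative integers. We write $\Delta=(\delta_{l+1,k})_{l,k\ge0}$ for the shift matrix and $e_0$ for the column vector $(1,0,0,\ldots)^{\rm T}$. We also write $T_\infty(\bphi)=(\phi_{l-k})$, and $T_y$ for the lower-triangular matrix with entries $y^{l-k}$. For a lower-triangular matrix $A$, define $A^\sharp$ by
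\[
 A^\sharp_{lk}=\frac{l!}{k!}\,A_{lk}.
\]
Note that $(AB)^\sharp=A^\sharp B^\sharp$. By the Cauchy--Binet formula, a product of TP$_r$ matrices is TP$_r$ whenever the left factor is row-finite or the right factor is column-finite.

The following facts are standard. Parts (a)--(c) are proved in \cite[Section~2]{CS}; for (d), see \cite[Proposition~3.1]{Zhu21}.

\begin{lemma}\label{lem.basic}
In a partially ordered commutative ring:
\begin{itemize}
\item[(a)] a bidiagonal matrix with nonnegative entries is totally positive;
\item[(b)] $T_y$ is totally positive if $y\ge0$;
\item[(c)] if $A$ is lower-triangular and TP$_r$, then $A^\sharp$ is TP$_r$;
\item[(d)] if $J$ is tridiagonal and totally positive, and $g\ge0$, then $J+gI$ is totally positive.
\end{itemize}
\end{lemma}

\subsection{Sequences of production matrices}

The next proposition is due to Karlin \cite[pp.~132--134]{Kar} when all the $P_j$ are equal and real. Our proof adapts the induction in \cite[Section~2.3]{CS}, whose formulation is credited there to Mu and Wang. The order of the factors matters: each new factor is placed on the left.

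\begin{proposition}\label{prop.one}
Let $P_1,P_2,\ldots$ be TP$_r$ matrices that are either all row-finite or all column-finite. Then the matrix
\[
 L_{nk}=(P_nP_{n-1}\cdots P_1)_{0k}\qquad(n,k\ge0)
\]
is TP$_r$.
\end{proposition}

\begin{proof}
For $j,N\ge1$, let $L^{j,N}$ be the matrix with $N$ rows and entries
\[
 L^{j,N}_{nk}=(P_{j+n-1}\cdots P_j)_{0k}\qquad(0\le n<N).
\]
Let $\widetilde P_j$ be obtained from $P_j$ by placing the row $e_0^{\rm T}$ on top. A minor of $\widetilde P_j$ is $0$, $1$, or a minor of $P_j$ of no larger size. Hence $\widetilde P_j$ is TP$_r$.

For $n\ge1$, row $n$ of $L^{j,N+1}$ equals row $n-1$ of $L^{j+1,N}$ multiplied by $P_j$. Therefore
\[
 L^{j,N+1}=\begin{bmatrix}1&0\\0&L^{j+1,N}\end{bmatrix}\widetilde P_j .
\]
In this product the left factor is row-finite or the right factor is column-finite. Since $L^{j,1}=e_0^{\rm T}$, induction on $N$, simultaneously for all $j$, shows that every $L^{j,N}$ is TP$_r$. Each minor of $L$ is a minor of some $L^{1,N}$.
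\end{proof}

\begin{proposition}\label{prop.two}
Let $(P_j)_{j\in\Z}$ be row-finite TP$_r$ matrices. Then the matrix
\[
 H_{nm}=(P_nP_{n-1}\cdots P_{1-m})_{00}\qquad(n,m\ge0)
\]
is TP$_r$.
\end{proposition}

\begin{proof}
Cut the product between $P_1$ and $P_0$. This gives $H=L\,(L')^{\rm T}$, where $L$ is as in Proposition~\ref{prop.one} and
\[
 L'_{mk}=(P_0P_{-1}\cdots P_{1-m})_{k0}
        =(P_{1-m}^{\rm T}\cdots P_{-1}^{\rm T}P_0^{\rm T})_{0k}.
\]
The matrices $P_0^{\rm T},P_{-1}^{\rm T},\ldots$ are column-finite and TP$_r$, so Proposition~\ref{prop.one} applies to $L'$ as well. Since $L$ is row-finite, the Cauchy--Binet formula completes the proof.
\end{proof}

\section{Bijective proof of the product formula}\label{sec.bij}

For $i\in\Z$, put $F_i=T_\infty(\bphi^{(i)})^\sharp$ and $Y_i=T_{y_i}^{\,\sharp}$, and define
\begin{equation}\label{def.Pi}
 P_i=F_i\,(\Delta+x_iI)\,Y_{i-1}.
\end{equation}

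\begin{proposition}\label{prop.product}
For integers $a\le b$ and $k\ge0$,
\begin{equation}\label{eq.product}
 t_k[a,b]=(P_bP_{b-1}\cdots P_{a+1})_{0k}.
\end{equation}
\end{proposition}

For label-independent weights, \eqref{eq.product} is the production-matrix formula of \cite{CS}. It is obtained there from generating functions, which do not record individual labels. We instead iterate the operation of cutting a tree along the path to its smallest vertex. This decomposition is due to Zeng; it appears in \cite[Section~7]{DR} and is used in \cite[Section~4.2]{CS}.

\begin{proof}
The case $a=b$ is trivial, so assume that $a<b$.

For $i\le b+1$, a \emph{flagged forest} on $[i,b]$ is a forest of rooted trees in which each component is declared either \emph{open} or \emph{closed}. Its weight is the product of the following factors:
\begin{itemize}
\item $y_{\mu(e)}$ for each improper edge $e$;
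\item $\widehat\phi^{\,(j)}_m$ for each vertex $j$ with $m$ proper children;
\item $x_j$ for each closed component whose smallest vertex is $j$.
\end{itemize}
Let $f^{(i)}$ be the row vector whose $l$th entry is the total weight of the flagged forests on $[i,b]$ with $l$ open components. The empty forest gives $f^{(b+1)}=e_0^{\rm T}$.

\smallskip
\emph{Removing the smallest vertex.}
Take a flagged forest on $[i,b]$, where $i\le b$. Let $u_1,\ldots,u_j,i$ be the path from the root of the component of $i$ down to $i$, and let $v_1,\ldots,v_m$ be the children of $i$. Here $j,m\ge0$. Delete the $j$ edges of this path, the $m$ edges from $i$ to its children, and the vertex $i$. What remains of the component is an ordered list of $j$ trees rooted at $u_1,\ldots,u_j$, together with an unordered set of $m$ trees rooted at $v_1,\ldots,v_m$. Declare these trees open, and keep the flags of all other components.

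The operation is reversible. The original forest is determined by the new flagged forest on $[i+1,b]$, the list, the set, and the flag of the component of $i$. Every choice of a list and a disjoint set of open components arises in this way, with either flag.

We now compare weights. The deleted path edges are improper and have $\mu(e)=i$. The deleted edges out of $i$ are proper. If an edge survives, its child is not on the deleted path, so the descendants of that child are unchanged. Each surviving edge therefore keeps its value of $\mu$ and its status as proper or improper. The only deleted edges with parent different from $i$ are improper, so every surviving vertex keeps its proper degree. Thus the original weight is the new weight multiplied by $y_i^{\,j}\,m!\,\phi^{(i)}_m$, and by a further factor $x_i$ if the component of $i$ was closed.

Suppose that the new forest has $l$ open components, and put $h=l-j-m$. The list and the set can be chosen in $l!/(h!\,m!)$ ways. Summing over $j$ and $m$ with $h$ fixed gives
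\[
 \frac{l!}{h!}\sum_{j+m=l-h}y_i^{\,j}\,\phi^{(i)}_m=(Y_iF_i)_{lh}.
\]
The original forest has $h+1$ open components if the component of $i$ is open, and $h$ if it is closed. Hence
\begin{equation}\label{eq.step}
 f^{(i)}=f^{(i+1)}\,Y_iF_i\,(\Delta+x_iI).
\end{equation}

\smallskip
\emph{The vertex $a$.}
Take a marked tree counted by $t_k[a,b]$, and perform the same deletion at the vertex $a$. Declare open the trees rooted at the strict ancestors of $a$ and at its marked children. Declare closed the trees rooted at its unmarked children. An unmarked child $v$ had weight $x_{\nu(v)}$, which is precisely the factor assigned to the resulting closed component.

Conversely, given a flagged forest on $[a+1,b]$ with $l$ open components, we recover a marked tree by choosing an ordered list of $l-k$ of those components. There are $l!/k!$ choices, and each contributes a factor $y_a^{\,l-k}$. The vertex $a$ carries no vertex weight. Therefore
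\begin{equation}\label{eq.last}
 t_k[a,b]=\bigl(f^{(a+1)}Y_a\bigr)_k .
\end{equation}

Iterate \eqref{eq.step}, substitute the result into \eqref{eq.last}, and use $e_0^{\rm T}Y_b=e_0^{\rm T}$. The remaining factors group into $P_bP_{b-1}\cdots P_{a+1}$.
\end{proof}

\section{Proofs of the main results}\label{sec.proofs}

\subsection{Label-dependent weights}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.basic}(a)--(c), each of the three factors in \eqref{def.Pi} is TP$_r$ in the polynomial ring over $R$ in the $x_i$ and $y_i$. All three are row-finite, so $P_i$ is row-finite and TP$_r$. Proposition~\ref{prop.product} gives
\[
 t_k[0,n]=(P_n\cdots P_1)_{0k},\qquad
 T[-m,n]=(P_n\cdots P_{1-m})_{00}.
\]
Parts (a) and (b) now follow from Propositions~\ref{prop.one} and~\ref{prop.two}.
\end{proof}

\subsection{The $q$-analogue and its converse}

\begin{proof}[Proof of Theorem~\ref{thm.q}]
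Work over $R[q,q^{-1}]$, and specialize
\begin{equation}\label{eq.spec}
 x_i=q^ix,\qquad y_i=q^iy,\qquad \phi^{(i)}_m=q^{im}\phi_m .
\end{equation}
Every minor of $T_\infty(\bphi^{(i)})$ is a power of $q$ times the corresponding minor of $T_\infty(\bphi)$. So Theorem~\ref{thm.main} applies.

In a tree on $[0,n]$, each edge $e$ whose parent is not $0$ now receives a factor $q^{\mu(e)}$. The edges with parent $0$ have $\mu(e)=0$, and each unmarked child $v$ of $0$ receives $q^{\nu(v)}x$. Hence
\[
 t_k[0,n]\big|_{x=0}=t_{n,k}(y,\bphi,q),\qquad T[0,n]=T_n(x,y,\bphi,q).
\]
The first identity proves (a), since the entries contain no negative powers of $q$.

For (b), write $T_N=T_N(x,y,\bphi,q)$ and $\widetilde T_N=q^{-\binom N2}T_N$. A tree counted by $T[0,N]$ has $N$ edges. Adding $a$ to every label multiplies the factor belonging to each edge by $q^a$, so $T[a,a+N]=q^{aN}T_N$. Since $\binom{n+m}2=\binom n2+\binom m2+nm$, we obtain
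\[
 T[-m,n]=q^{-m(n+m)}\,T_{n+m}
        =q^{\binom n2}\;\widetilde T_{n+m}\;q^{\binom m2-m^2}.
\]
The Hankel matrix of $(\widetilde T_N)$ thus differs from the matrix of Theorem~\ref{thm.main}(b) only by powers of $q$ multiplying its rows and columns.
\end{proof}

\noindent{\bf Remark.}
Suppose that $\bphi$ is a Toeplitz-totally positive sequence of real numbers. Then for all real $x,y\ge0$ and $q>0$, the sequence $(\widetilde T_N)$ is a Stieltjes moment sequence, by the characterization in \cite[Section~4.6]{Pin}.

\begin{proof}[Proof of Theorem~\ref{thm.converse}]
Sufficiency is Theorem~\ref{thm.q}(a). For necessity, set $y=0$; this preserves coefficientwise total positivity. Only trees with no improper edges survive, and in these the root is $0$.

Let $1\le k\le n$. A surviving tree counted by $t_{n,k}$ has $n-k$ edges whose parent is not $0$, and each of them has $\mu(e)\ge1$. So $\sigma(T)\ge n-k$, with equality exactly when all these edges have parent $1$. In that case the vertex $1$ is a child of $0$ and has $n-k$ children, chosen from $\{2,\ldots,n\}$. All the vertices $2,\ldots,n$ are then leaves. There are $\binom{n-1}{n-k}$ such trees, each of weight $(n-k)!\,\phi_{n-k}$. It follows that
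\begin{equation}\label{eq.lowest}
 t_{n,k}(0,\bphi,q)=q^{n-k}\left(\frac{(n-1)!}{(k-1)!}\,\phi_{n-k}+O(q)\right).
\end{equation}
This also holds for $k>n\ge1$, where both $t_{n,k}$ and $\phi_{n-k}$ vanish.

Take rows $1\le n_1<\cdots<n_p$ and columns $1\le k_1<\cdots<k_p$, with $p\le r$. By \eqref{eq.lowest}, the coefficient of $q^{\sum_j(n_j-k_j)}$ in the corresponding minor is
\[
 \prod_{j=1}^p\frac{(n_j-1)!}{(k_j-1)!}\ \cdot\ \det\bigl(\phi_{n_i-k_j}\bigr)_{1\le i,j\le p}.
\]
This coefficient is nonnegative by hypothesis, and the prefactor is a positive rational. Every minor of $T_\infty(\bphi)$ of size at most $r$ arises in this way.
\end{proof}

\noindent{\bf Remark.}
For real $\bphi$, the same proof shows that it is enough to assume that the matrix $(t_{n,k}(0,\bphi,q))$ is TP$_r$ along some sequence of positive numbers $q$ tending to $0$.

\subsection{The case $q=1$}

\begin{proof}[Proof of Proposition~\ref{prop.exponent}]
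Identify a column vector $(g_k)$ with the series $g(s)=\sum_kg_ks^k/k!$. Then $\Delta$ acts as $\partial=d/ds$, and $e_0^{\rm T}$ acts as evaluation at $s=0$. The matrix $T_\infty(\bphi)^\sharp$ acts as multiplication by $\Phi(s)=\sum_m\phi_ms^m$, and $T_y^\sharp$ acts as multiplication by $\Psi(s)=1/(1-ys)$. Proposition~\ref{prop.product}, with label-independent weights and $x_i=0$, becomes
\[
 t_{n,k}(y,\bphi,1)=\Bigl[(\Phi\,\partial\,\Psi)^n\,\frac{s^k}{k!}\Bigr]_{s=0}.
\]
Put $\omega(s)=(1+bs)^{c/b}$. Its coefficients are polynomials in $b$ and $c$, and it satisfies $\omega(0)=1$ and $(1+bs)\,\omega'=c\,\omega$. Since $\Phi=\Phi_0\,(1+bs)\,\omega$, we have the operator identity
\[
 \Phi\,\partial\,\Psi\;\omega^{j}=\omega^{j+1}Q_j,\qquad\text{where}\quad
 Q_j=\Phi_0\,\bigl[(1+bs)\,\partial+jc\bigr]\,\Psi .
\]
Iteration gives $(\Phi\,\partial\,\Psi)^n=\omega^nQ_{n-1}\cdots Q_0$. Evaluating at $s=0$, we find
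\[
 t_{n,k}(y,\bphi,1)=(Q_{n-1}\cdots Q_0)_{0k}.
\]
The middle factor of $Q_j$ is the bidiagonal matrix $\Delta+\operatorname{diag}(kb+jc)_{k\ge0}$. By Lemma~\ref{lem.basic}, each $Q_j$ is therefore TP$_r$. Now apply Proposition~\ref{prop.one}.
\end{proof}

\subsection{The Graham--Knuth--Patashnik recurrence}

\begin{proof}[Proof of Theorem~\ref{thm.GKP}]
For $j\ge1$, put $g_j=\alpha j+\gamma$ and $g_j'=\alpha'j+\beta'+\gamma'$. Let $C_j$ be the upper-bidiagonal matrix with entries
\[
 (C_j)_{kk}=g_j+\beta k,\qquad (C_j)_{k,k+1}=x\,(g_j'+\beta'k).
\]
Replacing $(\gamma,\gamma')$ by $(\gamma+a\alpha,\gamma'+a\alpha')$ changes $C_j$ into $C_{j+a}$. So the recurrence \eqref{eq.GKP} gives, for integers $a\ge0$,
\begin{equation}\label{eq.Cprod}
 P_N(x;\gamma+a\alpha,\gamma'+a\alpha')=e_0^{\rm T}\,C_{a+1}C_{a+2}\cdots C_{a+N}\,\mathbf 1,
\end{equation}
where $\mathbf 1$ is the column vector with all entries $1$.

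Let $B=\bigl(\binom kl\bigr)_{k,l\ge0}$ be the binomial matrix. Then
\[
 (C_jB)_{kl}=(g_j+\beta k)\binom kl+x\,(g'_j+\beta'k)\left[\binom kl+\binom k{l-1}\right].
\]
Put $u_l=x\,(g_j'+\beta'l)$ and $d_l=l\,(\beta+\beta'x)$. Using the identity $k\binom kl=l\binom kl+(l+1)\binom k{l+1}$, we can rewrite this entry as
\[
 u_{l-1}\binom k{l-1}+(g_j+u_l+d_l)\binom kl+d_{l+1}\binom k{l+1}.
\]
In other words, $C_jB=BJ_j$, where $J_j$ is the tridiagonal matrix with
\[
 (J_j)_{l,l-1}=d_l,\qquad (J_j)_{ll}=g_j+u_l+d_l,\qquad (J_j)_{l,l+1}=u_l .
\]
Since $d_0=0$, we have
\[
 J_j=g_jI+K_j\,(I+\Delta),
\]
where $K_j$ is lower-bidiagonal with $(K_j)_{ll}=u_l$ and $(K_j)_{l,l-1}=d_l$. By Lemma~\ref{lem.basic}(a,d), the matrix $J_j$ is coefficientwise totally positive in all seven variables.

Because $\mathbf 1=Be_0$ and $e_0^{\rm T}B=e_0^{\rm T}$, the right-hand side of \eqref{eq.Cprod} equals $(J_{a+1}\cdots J_{a+N})_{00}$. Taking $a=M-m$ and $N=n+m$, we see that the $(n,m)$ entry of the matrix in the theorem is
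\[
 (J_{M+1-m}\cdots J_M\,J_{M+1}\cdots J_{M+n})_{00}.
\]
Apply Proposition~\ref{prop.two} to the sequence whose $i$th term is $J_{M+1-i}$ for $i\le M$ and the identity matrix for $i>M$. The displayed entry is then $H_{mn}$. Our matrix is therefore a submatrix of $H^{\rm T}$, which is totally positive.
\end{proof}

\noindent{\bf Remark.}
The proof uses only the nonnegativity of $g_j$ and $g_j'$, not their linearity in $j$. So the matrix $\bigl((J_{M+1-m}\cdots J_{M+n})_{00}\bigr)$ remains coefficientwise totally positive when all the $g_j$ and $g_j'$ are independent indeterminates.

\end{document}
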